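\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Zm}{\mathcal{Z}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Bm}{\mathcal{B}}
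\newcommand{\Mm}{\mathcal{M}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{On the Kuranishi spaces of birational minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Koll\'ar and Mori proved that birational minimal models of dimension
  three have isomorphic Kuranishi spaces. We show that this fails in
  every dimension $n \geq 4$, even if one of the two models is a
  smooth Calabi--Yau variety or a smooth variety of general type. We
  also prove that only the nilpotent structure can change: in all
  dimensions, birational minimal models have isomorphic reduced
  Kuranishi spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an algebraic variety over $\C$ and let $A$ be a local
Artinian $\C$-algebra with residue field $\C$. A \emph{deformation} of
$X$ over $A$ is a flat $A$-scheme $X_A$ together with an
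identification of its closed fiber with $X$. We write $D_X(A)$ for the
set of isomorphism classes of such deformations. If $X$ is projective,
then the functor $D_X$ has a hull $R_X$ in the sense of \cite{Sch68}.
It is the completed local ring of the \emph{Kuranishi space}
$\Def(X)$, the base of the semiuniversal analytic deformation of $X$
(see \cite{Gra74}). The Zariski tangent space of this germ is
\[ T^1(X) \coloneqq D_X(\C[t]/(t^2))\text{.} \]

By a \emph{minimal model} we mean a normal projective $\Q$-factorial
variety with at worst terminal singularities and nef canonical class.
From dimension three on, a birational class may contain several
minimal models, and one would like to know whether their local moduli
depend only on this class.

An open subset of a variety is called \emph{big} if its complement has
codimension at least two. A birational map
$g \colon X \dashrightarrow X'$ between minimal models identifies a
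big open subset $U \subseteq X$ with a big open subset of $X'$. This
gives a natural way to compare deformations.

\begin{definition}
  \label{def:corr}
  Two deformations $X_A$ of $X$ and $X'_A$ of $X'$ \emph{correspond}
  under $g$ if their restrictions to $U$ are isomorphic as
  deformations of $U$.
\end{definition}

This relation does not depend on the choice of $U$, and either
deformation determines the other (see Lemma~\ref{lemma:ext}).

\begin{definition}
  A birational map $X \dashrightarrow X^+$ of minimal models is a
  \emph{flop} if it fits into a commutative diagram
  \[ \xymatrix{
      X \ar@{-->}[rr] \ar[rd]_f && X^+ \ar[ld]^{f^+}\\
      & Z &} \]
  where $f$ and $f^+$ are small birational morphisms of relative
  Picard number one onto a normal projective $\Q$-Gorenstein variety,
  and the transform of an $f$-ample divisor is $f^+$-antiample.
\end{definition}

Koll\'ar and Mori showed that three-dimensional flops can be performed
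simultaneously in flat families, and that birational minimal
threefolds have isomorphic Kuranishi spaces (see \cite[Theorem~11.10
and Section~12]{KM92} and the survey \cite[Section~1.3]{Wan02}). Their
proof rests on the classification of three-dimensional terminal
singularities. Kawamata later proved that birational minimal models of
any dimension are connected by flops \cite{Kaw08}. The
deformation-theoretic part of the three-dimensional picture leads to
the following problem.

\begin{problem}
  \label{prob}
  Let $g \colon X \dashrightarrow X'$ be a birational map between
  minimal models of dimension $n \geq 4$. Does every deformation of
  $X$ correspond to a deformation of $X'$? Are the germs $\Def(X)$ and
  $\Def(X')$ isomorphic?
\end{problem}

For $K$-equivalent manifolds, and hence for two smooth minimal models,
the invariance of local moduli was conjectured by Wang
\cite[Section~4]{Wan02}. Singular models occur even when one compares
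smooth ones: Fujino and Sato found birational smooth minimal fourfolds
that cannot be connected by flops between smooth varieties
\cite{FS26}. The work of Huybrechts on symplectic manifolds
\cite{Huy97} shows that in dimension four a flop may become an
isomorphism on nearby fibers. For this reason,
Definition~\ref{def:corr} does not ask that any divisor class survives
in the family. For projective families over a curve in which all
divisor classes do survive, de~Fernex and Hacon compared the minimal
model program of the total space with that of a fiber
\cite[Theorem~4.1]{dFH11}.

Our first result answers both questions of Problem~\ref{prob} in the
negative, in all dimensions not covered by the theorem of Koll\'ar and
Mori.

\begin{theorem}
  \label{th:counter}
  For every $n \geq 4$, there exist birational minimal models $X$ and
  $Y$ of dimension $n$ such that $X$ is Gorenstein, $Y$ is smooth and
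  simply connected, and
  \[ \dim T^1(X) > \dim T^1(Y)\text{.} \]
  Moreover, $R_Y \cong R_X/J$ for a nonzero nilpotent ideal $J$. One
  can choose $Y$ with trivial canonical class, and one can also choose
  $Y$ of general type.
\end{theorem}

In particular, a single flop can change the Kuranishi space. Our
second result shows that such a change is always confined to the
nilpotent structure.

\begin{theorem}
  \label{th:red}
  Let $g \colon X \dashrightarrow X'$ be a birational map between
  minimal models of any dimension. Then there are nilpotent ideals
  $J \subseteq R_X$ and $J' \subseteq R_{X'}$ such that both $R_X/J$
  and $R_{X'}/J'$ are hulls of the functor of pairs of deformations
  corresponding under $g$. In particular,
  \[ \Def(X)_{\red} \cong \Def(X')_{\red}\text{.} \]
\end{theorem}

The deformations in Theorem~\ref{th:red} need not be projective, and
the proof does not use abundance. Since manifolds with trivial
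canonical class are unobstructed by the theorem of Bogomolov, Tian,
and Todorov \cite{Tia87,Tod89}, the two theorems have the following
consequence.

\begin{cor}
  Let $X$ be a minimal model which is birational to a smooth
  projective variety with trivial canonical class. Then
  $\Def(X)_{\red}$ is smooth. In every dimension $n \geq 4$, there is
  such an $X$ for which $\Def(X)$ is not reduced.
\end{cor}

\begin{remark}
  The variety $X$ in Theorem~\ref{th:counter} is singular, so we do
  not obtain a counterexample to Wang's conjecture. For two smooth
  minimal models, Theorem~\ref{th:red} gives the conjectured
  isomorphism after passing to reduced spaces.
\end{remark}

Section~\ref{sec:ext} deals with the extension of deformations from a
big open subset and contains the proof of Theorem~\ref{th:red}. The
varieties of Theorem~\ref{th:counter} are constructed in
Section~\ref{sec:toric} as hypersurfaces in two torus quotients of the
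same affine space.

\section{Deformations of a big open subset}
\label{sec:ext}

All Artinian algebras below are local with residue field $\C$. We say
that a deformation $U_A$ of an open subset $U \subseteq X$
\emph{extends} to $X$ if it is the restriction of a deformation of
$X$. The first lemma is standard. Its last part goes back to
Schlessinger \cite{Sch71}.

\begin{lemma}
  \label{lemma:ext}
  Let $X$ be a normal variety, let $j \colon U \to X$ be a big open
  subset, and let $U_A$ be a deformation of $U$ over an Artinian
  algebra $A$.
  \begin{enumerate}
  \item[(a)] An extension of $U_A$ to $X$ has structure sheaf
    $j_*\Om_{U_A}$. In particular, it is unique up to a unique
    isomorphism.
  \item[(b)] There is an ideal $I \subseteq A$ such that, for every
    homomorphism $A \to A'$ of Artinian algebras, the induced
    deformation $U_{A'}$ extends to $X$ if and only if $IA' = 0$.
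  \item[(c)] If $X$ is Cohen--Macaulay and $X \setminus U$ has
    codimension at least three, then $U_A$ extends to $X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Statement (a) follows from $j_*\Om_U = \Om_X$ by induction on the
  length of $A$. It implies that local extensions glue, so for (b) and
  (c) we may assume that $X$ is affine.

  Let $\partial \colon C^0 \to C^1$ be the first differential in the
  \v{C}ech complex of $\Om_{U_A}$ for a finite affine cover. The
  $A$-modules $C^i$ are flat, hence free. Choose a complement to
  $\ker(\partial \otimes \C)$ and lift it to a free direct summand
  $E \subseteq C^0$. Then $\partial|_E$ is split injective. Writing
  $C^1 = \partial(E) \oplus E^1$ and
  $E^0 \coloneqq \partial^{-1}(E^1)$, we obtain $C^0 = E \oplus E^0$
  and a map of free modules $\delta \colon E^0 \to E^1$ such that
  $\delta \otimes \C = 0$ and
  \[ H^0(U_{A'}, \Om) = \ker(\delta \otimes A') \]
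  for every $A \to A'$. Let $I$ be the ideal generated by the matrix
  entries of $\delta$. By Nakayama's lemma for nilpotent ideals, the
  restriction map
  \begin{equation}
    \label{eq:restr}
    H^0(U_{A'}, \Om) \to H^0(U, \Om) = E^0 \otimes \C = H^0(X, \Om)
  \end{equation}
  is surjective if and only if $IA' = 0$.

  If $U_{A'}$ extends to the affine variety $X$, then \eqref{eq:restr}
  is surjective. Conversely, if $IA' = 0$, then
  $H^0(U_{A'}, \Om) = E^0 \otimes A'$ is flat over $A'$, and its
  spectrum $X_{A'}$ is a deformation of $X$. The natural map
  $U_{A'} \to X_{A'}$ is a morphism of flat $A'$-schemes which is an
  open immersion on closed fibers. Hence it is an open immersion. This
  proves (b).

  Under the assumptions of (c), we have $H^1(U, \Om) = 0$. Therefore
  \eqref{eq:restr} is surjective for $A' = A$.
\end{proof}

Now let $X$ and $X'$ be normal projective varieties with a common big
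open subset $U$. By Lemma~\ref{lemma:ext}(a), we may regard $D_X$ and
$D_{X'}$ as subfunctors of $D_U$. Their intersection
\[ F \coloneqq D_X \cap D_{X'} \]
is the functor of pairs of corresponding deformations.

\begin{prop}
  \label{prop:hull}
  There is an ideal $J \subseteq R_X$ such that the deformation of $X$
  induced by a local homomorphism $\alpha \colon R_X \to A$ lies in
  $F(A)$ if and only if $\alpha(J) = 0$. The ring $R_X/J$ is a hull of
  $F$.
\end{prop}

\begin{proof}
  Let $\mf$ be the maximal ideal of $R_X$. Restrict the semiuniversal
  deformation over $R_X/\mf^k$ to $U$, and apply
  Lemma~\ref{lemma:ext}(b) to $U \subseteq X'$. The resulting ideals
  $J_k \subseteq R_X/\mf^k$ are characterized by their universal
  property, so $J_{k+1}$ maps onto $J_k$. Their inverse limit $J$
  satisfies the first assertion. Thus $\Hom(R_X/J, -) \to F$ is the
  base change of $\Hom(R_X, -) \to D_X$ along $F \subseteq D_X$. It is
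  therefore smooth and bijective on tangent spaces.
\end{proof}

To show that $J$ is nilpotent for minimal models, we study
deformations over $\C[[t]]$. By a \emph{formal arc} of deformations of
$X$ we mean a compatible system $(X_k)_{k \geq 0}$ of deformations
over the rings $\C[t]/(t^{k+1})$. We use two results from the minimal
model program.

\begin{prop}[{\cite[Proposition~3.5]{dFH11}}]
  \label{prop:plt}
  Let $\Zm$ be a normal variety and let $Z \subseteq \Zm$ be a normal
  Cartier divisor with canonical singularities. Then, in a
  neighborhood of $Z$, the divisor $K_{\Zm}$ is $\Q$-Cartier and the
  pair $(\Zm, Z)$ is purely log terminal.
\end{prop}

\begin{prop}[{\cite[Theorem~1.2]{BCHM10} and \cite[Lemma~6.2]{KM98}}]
  \label{prop:small}
  Let $D$ be a Weil divisor on a quasi-projective variety $V$ with log
  terminal singularities. Then there is a unique small projective
  birational morphism $V^+ \to V$ from a normal variety on which the
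  transform of $D$ is $\Q$-Cartier and relatively ample. It is an
  isomorphism over the locus where $D$ is Cartier.
\end{prop}

These results concern algebraic varieties, whereas a formal arc need
not come from an algebraic family. The next lemma provides a local
substitute.

\begin{lemma}
  \label{lemma:approx}
  Let $S$ be a polynomial ring over $\C$, let $\widehat{B}$ be a
  quotient of $S[[t]]$, and let $\widehat{M}$ be a finitely generated
  $\widehat{B}$-module. Assume that $t$ is a non-zero-divisor on
  $\widehat{B}$ and on $\widehat{M}$. Then, for every $k \geq 0$,
  there are a finitely generated $\C[t]$-algebra $\Bm$ and a finitely
  generated $\Bm$-module $\Mm$, on both of which $t$ is a
  non-zero-divisor, together with compatible isomorphisms
  \[ \Bm/t^{k+1}\Bm \cong \widehat{B}/t^{k+1}\widehat{B}
    \quad\text{and}\quad
    \Mm/t^{k+1}\Mm \cong \widehat{M}/t^{k+1}\widehat{M}\text{.} \]
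\end{lemma}

\begin{proof}
  Write $\widehat{B} = S[[t]]/(h_1, \dots, h_r)$ and
  $\widehat{M} = \coker \Phi$ for a matrix $\Phi$ over $S[[t]]$. Let
  $\rho$ and $\Psi$ be matrices whose columns generate the kernels of
  $h = (h_1, \dots, h_r)$ and of $\Phi$. As $t$ is a non-zero-divisor
  on both cokernels, the columns of $\rho$ and $\Psi$ still generate
  the kernels of $h$ and $\Phi$ after reduction modulo $t$. Since
  $h_i$ annihilates $\widehat{M}$, there are matrices $\Theta_i$ with
  \begin{equation}
    \label{eq:system}
    h\rho = 0, \qquad \Phi\Psi = 0, \qquad
    \Phi\Theta_i = h_i \cdot \mathrm{id} \quad (1 \leq i \leq r)\text{.}
  \end{equation}

  We regard \eqref{eq:system} as a system of polynomial equations in
  the entries of all these matrices. The ring $S[[t]]$ is the $t$-adic
  completion of the henselization of the excellent ring $S[t]$ along
  $(t)$. By the approximation theorem for henselian pairs
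  \cite[Tag~0AH5]{Stacks}, the system has a solution in this
  henselization which agrees with the given one modulo $t^{k+1}$. This
  solution $(h', \rho', \Phi', \Psi', \Theta'_i)$ is defined over an
  \'etale $S[t]$-algebra $S'$ with $S'/tS' = S$.

  Put $\Bm \coloneqq S'/(h'_1, \dots, h'_r)$ and
  $\Mm \coloneqq \coker \Phi'$. The last equations in
  \eqref{eq:system} make $\Mm$ a $\Bm$-module, and the truncations are
  the required ones. Suppose that $tb = \Phi' a$ for vectors $a$ and
  $b$ over $S'$. Then $a$ lies in the kernel of $\Phi'$ modulo $t$, so
  $a = \Psi' c + ta'$ for suitable $c$ and $a'$. It follows that
  $b = \Phi' a'$. Hence $t$ is a non-zero-divisor on $\Mm$. The same
  argument with $h'$ and $\rho'$ applies to $\Bm$.
\end{proof}

In the following proof, the identification of the special fiber
follows the argument of \cite[Theorem~4.1]{dFH11}.

\begin{prop}
  \label{prop:arc}
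  Let $X \dashrightarrow X^+$ be a flop and let $(X_k)_{k \geq 0}$ be
  a formal arc of deformations of $X$. Then every $X_k$ corresponds to
  a deformation of $X^+$.
\end{prop}

\begin{proof}
  Let $f \colon X \to Z$ and $f^+ \colon X^+ \to Z$ be the two
  contractions. Since $f$ is small and $K_X = f^*K_Z$, the variety $Z$
  is terminal. Let $U \subseteq Z$ be the open subset over which both
  $f$ and $f^+$ are isomorphisms. It is big in $X$, $X^+$, and $Z$.
  Choose an ample line bundle $L$ on $X$ with $R^if_*L = 0$ for
  $i > 0$. We have to extend $X_k|_U$ to $X^+$. By
  Lemma~\ref{lemma:ext}(a), this question is local on $Z$. We
  therefore replace $Z$ by an affine open subset, and $X$, $X^+$, $U$
  by their parts lying over it.

  As $X$ and $Z$ have rational singularities, we have
  $H^i(X, \Om) = 0$ for $i > 0$. In particular, $L$ lifts to a
  compatible system of line bundles $L_k$ on the schemes $X_k$. Set
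  \[ \widehat{B} \coloneqq \varprojlim H^0(X_k, \Om)
    \quad\text{and}\quad
    \widehat{M} \coloneqq \varprojlim H^0(X_k, L_k)\text{.} \]
  The vanishing of $H^1(X, \Om)$ and $H^1(X, L)$ shows that $t$ is a
  non-zero-divisor on $\widehat{B}$ and $\widehat{M}$, and that their
  reductions modulo $t^{k+1}$ are $H^0(X_k, \Om)$ and $H^0(X_k, L_k)$.
  By lifting generators, we see that $\widehat{B}$ is a quotient of
  some $S[[t]]$ and that $\widehat{M}$ is finitely generated over it.

  Fix $k$, take $\Bm$ and $\Mm$ from Lemma~\ref{lemma:approx}, and put
  $\Zm \coloneqq \Spec \Bm$. Then $Z$ is the Cartier divisor
  $\{t = 0\}$ in $\Zm$. The natural morphism
  \begin{equation}
    \label{eq:trunc}
    X_k \to \Spec \Bm/t^{k+1}\Bm
  \end{equation}
  is an isomorphism over $U$, because both sides are flat over
  $\C[t]/(t^{k+1})$ and $f$ is an isomorphism over $U$. After
  shrinking $\Zm$ around $Z$, we may assume that $\Zm$ is a normal
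  affine variety. By Proposition~\ref{prop:plt}, we may also assume
  that $(\Zm, Z)$ is purely log terminal.

  The module $\Mm$ has no $t$-torsion, and $\Mm/t\Mm = f_*L$ is
  invertible on $U$. Hence $\Mm$ is invertible at all points of $U$.
  Its reflexive hull is therefore of the form $\Om(\Dm)$, where $\Dm$
  is a Weil divisor on $\Zm$ which is Cartier along $U$ and satisfies
  $\Om(\Dm)|_U \cong L|_U$. Let
  \[ \pi \colon \Zm^+ \to \Zm \]
  be the small morphism that Proposition~\ref{prop:small} associates
  with $-\Dm$. It is an isomorphism over a neighborhood of $U$.

  Since $\pi$ is small, the Cartier divisor
  $Z^+ \coloneqq \{t = 0\} \subseteq \Zm^+$ is the strict transform of
  $Z$, and
  \[ K_{\Zm^+} + Z^+ = \pi^*(K_{\Zm} + Z)\text{.} \]
  Thus $(\Zm^+, Z^+)$ is purely log terminal, and $Z^+$ is normal by
  \cite[Proposition~5.51]{KM98}. Adjunction shows that $Z^+ \to Z$ is
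  crepant. As $Z$ is terminal, this morphism is small, so $U$ is big
  in $Z^+$. The transform of $-\Dm$ restricts to a relatively ample
  $\Q$-Cartier class on $Z^+$ which agrees with $L^{-1}$ on $U$. The
  uniqueness in Proposition~\ref{prop:small}, applied to $Z$, now
  gives $Z^+ \cong X^+$ over $Z$.

  Consequently, $\{t^{k+1} = 0\} \subseteq \Zm^+$ is a deformation of
  $X^+$. By \eqref{eq:trunc}, its restriction to $U$ is $X_k|_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}]
  Apply Proposition~\ref{prop:hull} to $g$ and to $g^{-1}$. We obtain
  ideals $J$ and $J'$ such that $R_X/J$ and $R_{X'}/J'$ are hulls of
  the same functor $F$. In particular, these two rings are isomorphic.

  According to \cite[Theorem~1]{Kaw08}, the map $g$ is a composition
  of flops. By Proposition~\ref{prop:arc} and
  Lemma~\ref{lemma:ext}(a), a formal arc of deformations on one side
  of a flop determines a corresponding formal arc on the other side.
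  Hence every formal arc of deformations of $X$ corresponds to one of
  $X'$. In other words, every local homomorphism $R_X \to \C[[t]]$
  vanishes on $J$.

  Suppose that $a \in J$ is not nilpotent. Then there is a prime ideal
  $\mathfrak{p} \subseteq R_X$ with $a \notin \mathfrak{p}$ and
  $\dim R_X/\mathfrak{p} = 1$. The normalization of $R_X/\mathfrak{p}$
  is isomorphic to $\C[[t]]$, and the image of $a$ in it is nonzero.
  This contradiction shows that $J$ is nilpotent. By symmetry, so is
  $J'$.

  It follows that $(R_X)_{\red} \cong (R_{X'})_{\red}$. These rings
  are the completed local rings of $\Def(X)_{\red}$ and
  $\Def(X')_{\red}$. Analytic germs with isomorphic completions are
  isomorphic by \cite{Art68}.
\end{proof}

Terminal singularities are Cohen--Macaulay. Combining
Theorem~\ref{th:red} with Lemma~\ref{lemma:ext}(c), we obtain the
following statement.

\begin{cor}
  \label{cor:codim}
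  Let $X$ and $X'$ be minimal models with a common big open subset $U$
  whose complement in $X$ has codimension at least three. Then
  $D_{X'} \subseteq D_X = D_U$, and $R_{X'} \cong R_X/J$ for a
  nilpotent ideal $J$.
\end{cor}

\section{Hypersurfaces in toric varieties of Picard number three}
\label{sec:toric}

Fix $n \geq 4$ and put $m \coloneqq n-1$. We consider the affine space
$\C^{m+5}$ with coordinates $x_1, x_2, y_1, \dots, y_m, z, w, u$. The
torus $(\C^*)^3$ acts on it, and the degrees of the coordinates are
the columns of the following table:
\[
  \begin{array}{cccccc}
    x_1 & x_2 & y_i & z & w & u\\
    \hline
    -1 & 0 & 0 & 1 & 1 & 0\\
    1 & -1 & 1 & 0 & 1-m & 0\\
    0 & 1 & 0 & 0 & 1 & 1
  \end{array}
\]
The sum of all $m+5$ degrees is $(1,1,3)$. In a monomial, the letter
$y$ stands for any one of the variables $y_i$.

We use the description of toric varieties as torus quotients from
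\cite[Chapters~14 and~15]{CLS11}. A point is semistable for a
character $\theta \in \Z^3$ if and only if $\theta$ lies in the cone
spanned by the degrees of its nonzero coordinates. For $N \gg 0$, let
$P$ be the quotient defined by $\theta = (1,1,N)$, and let $Q$ be the
quotient defined by $\theta = (1,-m,N)$.

\begin{lemma}
  \label{lemma:toric}
  The varieties $P$ and $Q$ are projective simplicial toric varieties
  of dimension $n+1$ with class group $\Z^3$, and $P$ is smooth. They
  have a common open subset $P^\circ$ with
  \[ P \setminus P^\circ = \{x_2 = x_1w = 0\}
    \quad\text{and}\quad
    Q \setminus P^\circ = \{y_1 = \dots = y_m = x_1z = 0\}\text{.} \]
  In particular, $Q \setminus P^\circ$ has dimension one. On both
  varieties, the degree $(0,0,1)$ defines a big and globally generated
  line bundle $L$.
\end{lemma}

\begin{proof}
  The linear form $(a,b,c) \mapsto a + 2b + 2mc$ is positive on all
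  the degrees, so both quotients are projective. We determine the
  minimal sets of variables whose degrees span a cone containing
  $\theta$, and we write each such set as a product.

  For the sets containing $u$, it suffices to look at the first two
  rows of the table, because $N \gg 0$. One finds
  \begin{align}
    uyz, \quad uyw, \quad ux_1z &\qquad \text{for $P$,}
                                  \label{eq:P}\\
    ux_2z, \quad ux_2w, \quad ux_1w &\qquad \text{for $Q$.}
                                      \label{eq:Q}
  \end{align}
  If a set does not contain $u$, then its cone must contain
  $(0,0,1)$. The minimal ways of writing $(0,0,1)$ as a positive
  combination of the other degrees are given by the monomials
  \begin{equation}
    \label{eq:L}
    x_2y, \quad x_1x_2z, \quad x_1y^{m-2}w, \quad
    x_1^{m-1}z^{m-2}w\text{.}
  \end{equation}
  The last three involve three linearly independent degrees. The first
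  must be completed by a variable whose degree has positive first
  coordinate. For both characters, we thus obtain the same five sets
  \begin{equation}
    \label{eq:common}
    x_2yz, \quad x_2yw, \quad x_1x_2z, \quad x_1yw, \quad
    x_1zw\text{.}
  \end{equation}

  Each triple in \eqref{eq:Q} has linearly independent degrees, and
  each triple in \eqref{eq:P} and \eqref{eq:common} gives a basis of
  $\Z^3$. Hence $Q$ is simplicial and $P$ is smooth. In both cases no
  variable occurs in all triples. The unstable locus therefore has
  codimension at least two, and the class group is $\Z^3$.

  Let $P^\circ$ be the locus where one of the products
  \eqref{eq:common} is nonzero. Each of these products is divisible by
  $x_2$ or by $x_1w$. Conversely, a point in one of the charts
  \eqref{eq:P} lies in $P^\circ$ as soon as $x_2 \neq 0$ or
  $x_1w \neq 0$. This describes $P \setminus P^\circ$. In the same
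  way, each product in \eqref{eq:common} is divisible by some $y_i$ or
  by $x_1z$, and a point in one of the charts \eqref{eq:Q} lies in
  $P^\circ$ as soon as one of these is nonzero.

  Finally, on every chart either $u$ or one of the monomials
  \eqref{eq:L} vanishes nowhere. So $L$ is a globally generated line
  bundle. It is big because its degree lies in the interior of the
  cone spanned by the degrees of $x_1$, $x_2$, and $z$.
\end{proof}

Now fix $d \geq 3$. A monomial of degree $(1,1,d)$ involving neither
$x_1$ nor $x_2$ is either $u^dzy_i$, or the product of $u^{d-1}w$ with
a monomial of degree $m$ in $y_1, \dots, y_m$. Let $H$ be a general
linear combination of all monomials of degree $(1,1,d)$ \emph{except}
the monomials $u^dzy_i$. Then
\begin{equation}
  \label{eq:H}
  H = u^{d-1}w\,G(y_1, \dots, y_m) + x_1H_1 + x_2H_2\text{,}
\end{equation}
where $G$ is a general form of degree $m$ and $H_1$, $H_2$ are
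homogeneous. We define
\[ Y \coloneqq \{H = 0\} \subseteq P, \qquad
  X \coloneqq \{H = 0\} \subseteq Q, \qquad
  U \coloneqq \{H = 0\} \subseteq P^\circ\text{.} \]

\begin{prop}
  \label{prop:Y}
  The variety $Y$ is smooth and simply connected of dimension $n$,
  with $\Pic(Y) = \Pic(P)$ and $\omega_Y \cong L^{d-3}|_Y$. Moreover,
  \[ Y \setminus U = Y \cap \{x_1 = x_2 = 0\}
    = \{x_1 = x_2 = wG = 0\} \]
  has codimension two in $Y$.
\end{prop}

\begin{proof}
  The following monomials have degree $(1,1,d)$. Their supports are
  exactly the eight triples in \eqref{eq:P} and \eqref{eq:common}:
  \begin{gather*}
    u^dyz, \qquad u^{d-1}y^mw, \qquad u^dx_1z^2,\\
    x_2^dy^{d+1}z, \qquad x_2^{d-1}y^{m+d-1}w, \qquad
    x_1^{d+1}x_2^dz^{d+2},\\
    x_1^{d-1}y^{d(m-2)+2}w^d, \qquad
    x_1^{d(m-1)+1}z^{d(m-2)+2}w^d\text{.}
  \end{gather*}
  Thus $(1,1,d)$ lies in the interior of each of the eight
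  corresponding cones, which means that it is ample on $P$.

  Only the first of these monomials has been excluded from our linear
  system. Its base points therefore lie in the charts $uyz \neq 0$.
  There the second, third, and fourth monomials show that the base
  locus is contained in
  \[ \Pi \coloneqq \{x_1 = x_2 = w = 0\}\text{.} \]
  By Bertini's theorem, $Y$ is smooth outside $\Pi$. The only admitted
  monomial involving neither $x_2$ nor $w$ is $u^dx_1z^2$, so
  \begin{equation}
    \label{eq:linear}
    H|_{x_2 = w = 0} = c\,u^dz^2x_1 \quad \text{with $c \neq 0$.}
  \end{equation}
  The coordinates $u$ and $z$ vanish nowhere on
  $\{x_2 = w = 0\} \subseteq P$. Hence $\partial H/\partial x_1$
  vanishes nowhere on $\Pi$, and $Y$ is smooth. The Lefschetz theorems
  show that $Y$ is connected and simply connected with
  $\Pic(Y) = \Pic(P)$. Adjunction gives the formula for $\omega_Y$.

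  By \eqref{eq:linear}, we have $Y \cap \{x_2 = w = 0\} = \Pi$.
  Lemma~\ref{lemma:toric} then yields
  $Y \setminus U = Y \cap \{x_1 = x_2 = 0\}$. The subvariety
  $\{x_1 = x_2 = 0\} \subseteq P$ is irreducible of dimension $n-1$,
  and $u$ vanishes nowhere on it. By \eqref{eq:H}, the hypersurface
  $Y$ cuts out the divisor $\{wG = 0\}$ on it.
\end{proof}

In particular, $Y$ is a minimal model. Its canonical class is trivial
for $d = 3$. For $d > 3$ it is of general type, because the
restriction of a nef and big line bundle to an ample divisor is big.

\begin{prop}
  \label{prop:X}
  The variety $X$ is a Gorenstein minimal model, and $X \setminus U$
  has codimension at least three in $X$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lemma:toric}, the set $X \setminus U$ has dimension at
  most one. Hence $U$ is dense in $X$, and its complement has
  codimension at least $n-1 \geq 3$. The hypersurface $\{H = 0\}$ in
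  the semistable locus over $Q$ is Cohen--Macaulay, and it is smooth
  over $U$. By Serre's criterion it is normal, and so is its quotient
  $X$.

  The isomorphism $\omega_U \cong L^{d-3}|_U$ extends to
  $\omega_X \cong L^{d-3}|_X$. Thus $K_X$ is Cartier and nef. The
  group
  \[ \Cl(X) = \Cl(U) = \Pic(Y) \]
  is generated by restrictions of toric divisor classes. These classes
  are $\Q$-Cartier on $Q$, so $X$ is $\Q$-factorial.

  Let $p \colon W \to X$ and $q \colon W \to Y$ be a common
  resolution. The divisor $p^*K_X - q^*K_Y$ is exceptional for both
  morphisms. It is $q$-nef, and its negative is $p$-nef. By the
  negativity lemma \cite[Lemma~3.39]{KM98}, it is zero. A divisor
  which is exceptional over $X$ is also exceptional over the smooth
  variety $Y$, and it has the same discrepancy over both. Therefore
  $X$ is terminal. In particular, it is Cohen--Macaulay, and hence
  Gorenstein.
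\end{proof}

It remains to find a first-order deformation of $U$ that does not
extend to $Y$. We obtain it by regluing the ambient variety along a
translation of the coordinate $z$. Ambient deformations of this kind,
for projective bundles over $\Pb^1$, were used by Gross to construct
obstructed Calabi--Yau varieties with canonical singularities
\cite{Gro97}.

\begin{prop}
  \label{prop:class}
  The restriction map $H^1(Y, T_Y) \to H^1(U, T_U)$ is injective, but
  not surjective.
\end{prop}

\begin{proof}
  Injectivity is a special case of Lemma~\ref{lemma:ext}(a). Since
  $u/(x_1x_2)$ has the same degree as $z$, the expression
  \[ v \coloneqq \frac{u}{x_1x_2}\,\frac{\partial}{\partial z} \]
  defines a vector field on $P \setminus \{x_1x_2 = 0\}$. By
  Proposition~\ref{prop:Y}, the variety $U$ is the union of the two
  open subsets $U_i \coloneqq Y \cap \{x_i \neq 0\}$. Hence $v$ is a
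  \v{C}ech cocycle and defines a class $[v] \in H^1(U, T_P|_U)$.

  Consider the normal bundle sequence
  \[ 0 \to T_U \to T_P|_U \to \Om_P(Y)|_U \to 0\text{.} \]
  The first summand in \eqref{eq:H} does not involve $z$. The image of
  $[v]$ in $H^1(U, \Om_P(Y)|_U)$ is therefore represented by
  \[ v(H) = \frac{u}{x_1}\,\frac{\partial H_2}{\partial z}
    + \frac{u}{x_2}\,\frac{\partial H_1}{\partial z}\text{.} \]
  The two terms are regular sections on $U_1$ and $U_2$, respectively,
  so this cocycle is a coboundary. Consequently, $[v]$ is the image of
  a class $\varphi \in H^1(U, T_U)$.

  Suppose that $\varphi$ comes from $H^1(Y, T_Y)$. Then $[v]$ comes
  from $H^1(Y, T_P|_Y)$, and so it vanishes on $V \cap U$ for every
  affine open subset $V \subseteq Y$. We take
  $V \coloneqq Y \cap \{uy_1w \neq 0\}$. Setting $u = y_1 = w = 1$
  identifies the chart $\{uy_1w \neq 0\} \subseteq P$ with the affine
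  space with coordinates $x_1, x_2, y_2, \dots, y_m, z$. In this
  chart, $\partial/\partial z$ is a member of a basis of $T_P$. The
  affine cover of $V \cap U$ by $V \cap U_1$ and $V \cap U_2$ computes
  cohomology, so the vanishing of $[v]$ gives
  \[ \frac{1}{x_1x_2} = \frac{a}{x_1^k} + \frac{b}{x_2^k} \]
  for some $k \geq 1$ and $a, b \in H^0(V, \Om)$. This means that
  \begin{equation}
    \label{eq:monomial}
    (x_1x_2)^{k-1} \in (x_1^k, x_2^k) \subseteq H^0(V, \Om)\text{.}
  \end{equation}

  The set $V \cap \{x_1 = x_2 = 0\}$ is given by
  $x_1 = x_2 = G(1, y_2, \dots, y_m) = 0$. It is nonempty and smooth
  of codimension two in $V$. At each of its points, $x_1$ and $x_2$
  belong to a regular system of parameters of $V$. This contradicts
  \eqref{eq:monomial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
  Take $d = 3$ for trivial canonical class and $d > 3$ for general
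  type. By Propositions~\ref{prop:Y} and~\ref{prop:X}, the varieties
  $X$ and $Y$ are birational minimal models of the required kind, and
  Corollary~\ref{cor:codim} applies to them. It shows that
  $T^1(X) = H^1(U, T_U)$ and that $R_Y \cong R_X/J$ with $J$
  nilpotent. Proposition~\ref{prop:class} gives
  \[ \dim T^1(X) > \dim H^1(Y, T_Y) = \dim T^1(Y)\text{,} \]
  and hence $J \neq 0$.
\end{proof}

\begin{remark}
  The set $Y \setminus U$ has two components. One is
  $\Pi \cong \Pb^{n-2}$, with normal bundle
  $\Om(-1) \oplus \Om(2-n)$. For $n = 4$, this is the center of
  Matsuki's flop from a smooth fourfold to a singular one
  \cite{Mat95}. The other component is a $\Pb^1$-bundle over the
  hypersurface $\{G = 0\} \subseteq \Pb^{n-2}$, and it is along this
  component that $\varphi$ fails to extend. On $X$, the two components
  are replaced by a set of dimension at most one, across which every
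  deformation extends.
\end{remark}

\end{document}
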